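\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thma}{{\bf Theorem A}}
\newtheorem*{thmb}{{\bf Theorem B}}
\newtheorem*{thmc}{{\bf Theorem C}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\HC}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hilb}{\operatorname{Hilb}}

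\begin{document}

\title[Spin coinvariants]{Spin coinvariants of the symmetric and hyperoctahedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a spin analogue of Chevalley's theorem on coinvariants for the
symmetric and hyperoctahedral groups. The quotient of the algebra of
Clifford-valued polynomials by all of its invariants of positive degree is
the basic spin module tensored with the zigzag descent representation, so
its dimension is given by the Euler and Springer numbers. We compute all
graded multiplicities in terms of partial theta sums and specializations of
Schur and Schur $Q$-functions. This also determines the coinvariants of the
symmetric group acting on the $(-1)$-skew polynomial ring.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $W$ be a finite real reflection group acting on $V=\C^n$. The
coinvariant algebra $(S^*V)_W$ is the largest graded quotient of $S^*V$ in
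which the trivial module occurs only in degree $0$. Chevalley \cite{Ch}
proved that it affords the regular representation. The invariants in
$S^*V\otimes\wedge^*V$ were found by Solomon \cite{So1}. The corresponding
coinvariants were determined much later, for the symmetric groups in
\cite{RW,MRW} and for the wreath products in \cite{BR,BCJLR}.

\subsection{}
Spin representations of $W$ can be studied through the Hecke-Clifford
superalgebra $\HC_W=\Cl_n\rtimes\C W$, where $\Cl_n$ is the Clifford algebra
of $V$. The role of the trivial module is played by the basic spin module
$\Cl_n$. Wan and Wang \cite{WW} decomposed $\Cl_n\otimes S^*V$ and
$\Cl_n\otimes(S^*V)_W$ for $W=S_n$, and they proposed a spin invariant
theory of Weyl groups. Baltera and Wang \cite{BW} decomposed
$\Cl_n\otimes(S^*V)_W$ for the other classical types.

In these works only the polynomial invariants are divided out. The basic
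spin module therefore survives in positive degrees. For $W=S_n$ its graded
multiplicity in $\Cl_n\otimes(S^*V)_W$ is $(1+t)\cdots(1+t^{n-1})$. The
extra copies come from invariants such as $\sum_jx_j^kc_j$, where the $c_j$
are the Clifford generators.

\subsection{}
In this paper we divide out all invariants. Grade the algebra
$\cO_W=\Cl_n\otimes S^*V$ by polynomial degree, let $\cA=(\cO_W)^W$, and let
$\cA_+$ be the part of $\cA$ of positive degree. We define the {\em spin
coinvariant module} to be
$$
\cR_W=\cO_W/\cO_W\cA_+ .
$$
Since ${\rm Hom}_{\HC_W}(\Cl_n,M)=M^W$, this is the largest graded quotient
of the $\cO_W\rtimes W$-module $\cO_W$ in which the basic spin module occurs
only in degree $0$. It describes the minimal generators of $\cO_W$ over
$\cA$. The algebra $\cA$ is not commutative and $\cO_W$ is in general not
free over it, so $\cR_W$ cannot be found by dividing Hilbert series. We know
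of no earlier computation of $\cR_W$.

Throughout, $\HC_W$-modules are $\Z_2$-graded, and we ignore parity shifts.

\subsection{}
Let $\Sigma$ be the set of nodes of the Coxeter graph. We take
$\Sigma=\{1,\ldots,n-1\}$ for $S_n$, and $\Sigma=\{0,\ldots,n-1\}$ for the
hyperoctahedral group $B_n$, with $0$ the sign change. Let $J\subseteq\Sigma$
consist of every other node: $J=\{2,4,\ldots\}$ for $S_n$ and
$J=\{n-2,n-4,\ldots\}$ for $B_n$. Solomon's descent representation
\cite{So2} for $J$ has character
\begin{equation}\label{eq:descent}
Y_W=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\ind_{W_{\Sigma\setminus I}}^W{\bf 1}.
\end{equation}
Its dimension is the number of elements of $W$ with descent set $J$. This is
the Euler number $E_n$ for $S_n$ and the Springer number $E^B_n$ for $B_n$
\cite{Sp}:
$$
\sum_{n\ge0}E_n\frac{z^n}{n!}=\sec z+\tan z,\qquad
\sum_{n\ge0}E^B_n\frac{z^n}{n!}=\frac1{\cos z-\sin z}.
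$$
Our first result is the spin counterpart of Chevalley's theorem.

\begin{thma}
Let $W$ be $S_n$ or $B_n$, acting on $\C^n$. Then
$\cR_W\cong\Cl_n\otimes Y_W$ as $\HC_W$-modules. In particular,
$\dim\cR_{S_n}=2^nE_n$ and $\dim\cR_{B_n}=2^nE_n^B$.
\end{thma}

\subsection{}
The graded multiplicities involve the partial theta sums
$$
\theta_N(t)=\sum_{j=0}^N(-t)^{\lceil j/2\rceil^2},\qquad
\psi_N(t)=\sum_{j=0}^N(-t)^{j(j+1)/2}.
$$
The simple $\HC_{S_n}$-modules $D^\la$ are indexed by the strict partitions
$\la$ of $n$. Let $\delta(\la)\in\{0,1\}$ be the parity of the length
$\ell(\la)$. As in \cite{WW}, let $Q_\la(t^\bullet;st^\bullet)$ be the Schur
$Q$-function evaluated at $1,t,t^2,\ldots,s,st,st^2,\ldots$. We write $[s^i]$
for the coefficient of $s^i$.

\begin{thmb}
The graded multiplicity of $D^\la$ in $\cR_{S_n}$ is
$$
2^{-\frac{\ell(\la)+\delta(\la)}2}\sum_{0\le i\le n/2}
t^{i(n+1-i)}\,\theta_{n-2i}(t)\,
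[s^i]\Big((1-s)\,Q_\la(t^\bullet;st^\bullet)\Big).
$$
\end{thmb}

The same specialization of $Q_\la$ gives the bi-graded multiplicities in
$\Cl_n\otimes S^*V\otimes\wedge^*V$ \cite[Theorem~C]{WW}.

\subsection{}
The simple $\HC_{B_n}$-modules are $\Cl_n\otimes S^\la$, where $\la$ is any
partition of $n$ and $B_n$ acts on the Specht module $S^\la$ through $S_n$.
Let $H_\la(s,t)$ be the image of the Schur function $s_\la$ under
$p_k\mapsto(1+s^k)/(1+(-t)^k)$.

\begin{thmc}
The graded multiplicity of $\Cl_n\otimes S^\la$ in $\cR_{B_n}$ is
$$
\sum_{0\le i\le n/2}t^{2i(n+1-i)}\,\psi_{n-2i}(t)\,
[s^i]\Big((1-s)\,H_\la(s,t)\Big).
$$
\end{thmc}

This is also the graded multiplicity of $S^\la$ in the coinvariants of $S_n$
permuting the variables of the skew polynomial ring
$\C_{-1}[w_1,\ldots,w_n]$. The invariants of this action were studied by
Kirkman, Kuzmanovich and Zhang \cite{KKZ}. We find that the skew polynomial
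ring needs exactly $E_n^B$ generators over its invariants; see
Corollary~\ref{cor:skew}.

\subsection{}
The proofs place both cases in one family of modules, which depends on three
polynomials. Deforming coinvariants by moving the roots of a polynomial is a
device from the theory of Weyl modules \cite{CP,FL}. The main point is that
our family is flat. When one variable is removed, the remaining relations
form a matrix factorization in the sense of \cite{Ei}, and this expresses
each member of the family through two members with one variable fewer.

We do not determine $\cR_W$ in the other types. Theorem~A fails as stated in
type $D_4$; see Remark~\ref{rem:D4}.

\subsection{}
Section~\ref{sec:theta} contains the $q$-series identities that we need. The
family is introduced and shown to be flat in Section~\ref{sec:flat}. Its
graded characters are computed in Section~\ref{sec:graded}, where Theorems~B
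and C are proved. Theorem~A is proved in Section~\ref{sec:ungraded}.

\section{Partial theta sums}\label{sec:theta}

This section concerns a linear functional on symmetric polynomials in two
variables. It will turn out to give all the characters in our family.

\subsection{A linear functional}
Write $(b;q)_j=\prod_{i=0}^{j-1}(1-bq^i)$. Define
$\Theta_N(R,\tau)\in\Z[q,R,\tau]$ by
$$
G(v;R,\tau)=\sum_{N\ge0}\Theta_N(R,\tau)v^N=\sum_{j\ge0}R^jG_j(v,\tau),
\qquad
G_j(v,\tau)=\frac{(-\tau v;q)_j}{(v;q)_{j+1}}(-\tau v)^j .
$$
Let $\Lambda_{R,\tau}$ be the linear functional on symmetric polynomials in
$y_1,y_2$ whose values on Schur polynomials are
\begin{equation}\label{eq:Lambda}
\Lambda_{R,\tau}\big(s_{(n-i,i)}\big)=q^{i(n-i)}(R\tau^2)^i\,\Theta_{n-2i}(R,\tau),
\qquad 0\le i\le n/2 .
\end{equation}
The right side has degree at most $n$ in $R$.

\begin{lem}\label{lem:rec}
For every homogeneous symmetric polynomial $F$ of degree $n$,
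\begin{align}
\Lambda_{R,\tau}\big((y_1+y_2)F\big)
&=(1-\tau)\Lambda_{qR,\tau}(F)+\tau(1-R)\Lambda_{R/q,q\tau}(F),\label{eq:e1}\\
\Lambda_{R,\tau}(y_1y_2F)&=q^{n+1}R\tau^2\Lambda_{R,\tau}(F),\label{eq:e2}\\
(1+qR\tau)\Lambda_{R,q\tau}(F)
&=\Lambda_{q^2R,\tau}(F)+q^{n+1}R\tau\Lambda_{R,\tau}(F).\label{eq:four}
\end{align}
\end{lem}

\begin{proof}
Take $F=s_{(n-i,i)}$. Then \eqref{eq:e2} is immediate from
\eqref{eq:Lambda}. By the Pieri rule, and after cancelling a common factor,
\eqref{eq:e1} and \eqref{eq:four} become the coefficients of $v^{n-2i}$ in
\begin{align*}
\frac{G(v;R,\tau)-1}{v}+qR\tau^2v\,G(qv;R,\tau)
&=(1-\tau)G(v;qR,\tau)+\tau(1-R)G(v;R/q,q\tau),\\
(1+qR\tau)G(v;R,q\tau)&=G(v;q^2R,\tau)+qR\tau\,G(qv;R,\tau).
\end{align*}
We compare coefficients of $R^j$. For $j=0$ all four sides equal $1/(1-v)$.
For $j\ge1$, the quotients of $G_j(v,q\tau)$, $G_{j-1}(v,q\tau)$ and
$G_{j-1}(qv,\tau)$ by $G_j(v,\tau)$ are
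$$
q^j\frac{1+\tau vq^j}{1+\tau v},\qquad
-\frac{q^{j-1}(1-vq^j)}{\tau v(1+\tau v)},\qquad
-\frac{q^{j-1}(1-v)}{\tau v(1+\tau v)} .
$$
After division by $G_j(v,\tau)$, the two sides of the first and of the
second identity are therefore equal, respectively, to
$$
\frac1v-\frac{\tau q^j(1-v)}{1+\tau v}\qquad\text{and}\qquad
q^{2j}-\frac{q^j(1-v)}{v(1+\tau v)} .\qedhere
$$
\end{proof}

Define symmetric polynomials $U_k(y_1,y_2)$ by
\begin{equation}\label{eq:U}
\sum_{k\ge0}U_kz^k=\prod_{i=1}^2\frac{(-\tau y_iz;q)_\infty}{(y_iz;q)_\infty}
=\exp\sum_{j\ge1}\frac{1-(-\tau)^j}{1-q^j}\,(y_1^j+y_2^j)\frac{z^j}{j}.
\end{equation}

\begin{lem}\label{lem:U}
For every symmetric polynomial $F$ and every $k\ge0$,
$$
\Lambda_{1,\tau}(U_kF)=\frac{(\tau^2;q)_k}{(q;q)_k}\,\Lambda_{q^k,\tau}(F).
$$
\end{lem}

\begin{proof}
Comparing \eqref{eq:U} at $z$ and at $qz$ gives
$$
(1-q^{k+1})U_{k+1}=(1+\tau q^k)(y_1+y_2)U_k-(1-\tau^2q^{k-1})y_1y_2U_{k-1}.
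$$
Put $R=q^k$ and $b_k=(\tau^2;q)_k/(q;q)_k$. By induction on $k$,
$$
(1-q^{k+1})\Lambda_{1,\tau}(U_{k+1}F)
=b_k\Big((1+\tau R)\Lambda_{R,\tau}\big((y_1+y_2)F\big)
-(1-R)\Lambda_{R/q,\tau}(y_1y_2F)\Big).
$$
By \eqref{eq:e2} and \eqref{eq:four},
$$
\Lambda_{R/q,\tau}(y_1y_2F)=\tau(1+R\tau)\Lambda_{R/q,q\tau}(F)-\tau\Lambda_{qR,\tau}(F).
$$
Substitute this and \eqref{eq:e1}. The terms $\Lambda_{R/q,q\tau}(F)$ cancel,
and $b_k(1-\tau^2R)\Lambda_{qR,\tau}(F)$ remains.
\end{proof}

\subsection{Two specializations}

\begin{lem}\label{lem:special}
We have $\Theta_N(q,1)=\theta_N(q)$. If $q=t^2$, then
$\Theta_N(1,t)=\psi_N(t)$.
\end{lem}

\begin{proof}
The Rogers--Fine identity \cite[\S14]{Fi} states that
$$
\sum_{j\ge0}\frac{(a;q)_j}{(b;q)_j}z^j
=\sum_{j\ge0}\frac{(a;q)_j(azq/b;q)_j}{(b;q)_j(z;q)_{j+1}}
(bz)^jq^{j^2-j}(1-azq^{2j}).
$$
Take $a=-\tau v$, $b=qv$ and $z=-R\tau v$. In both of our cases
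$R\tau^2=q$, so
$$
(1-v)G=\sum_{j\ge0}\frac{(-\tau v;q)_j}{(-R\tau v;q)_{j+1}}
(-R\tau v^2)^jq^{j^2}(1-v^2q^{2j+1}).
$$
For $(R,\tau)=(1,t)$ the $j$th term is $(-1)^jt^{2j^2+j}v^{2j}(1-t^{2j+1}v)$.
Hence $(1-v)G=\sum_j(-t)^{j(j+1)/2}v^j$. For $(R,\tau)=(q,1)$ the $j$th term
is
$$
(1+v)(-1)^jq^{j^2+j}v^{2j}\Big(\frac1{1+vq^j}-\frac{vq^{j+1}}{1+vq^{j+1}}\Big).
$$
Collecting the terms with equal denominators gives
$(1-v)G=1+(1+v)\sum_{j\ge1}(-q)^{j^2}v^{2j-1}$.
\end{proof}

\section{A flat family of coinvariant modules}\label{sec:flat}

We now define the family that contains $\cR_{S_n}$ and $\cR_{B_n}$, and we
compute the dimension and Hilbert series of its members.

\subsection{The family}
Let $B$ be a commutative $\C$-algebra. Let $\kappa,\rho,\alpha\in B[u]$ be
monic polynomials of degrees $m,r,a\ge0$, and set
$$
g=\rho\alpha,\qquad \gamma=\kappa\rho\alpha^2,\qquad l=m+2a .
$$
Thus $\kappa g^2=\rho\gamma$. Let $\cO_n$ be the $B$-algebra generated by
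central elements $x_1,\ldots,x_n$ and by $w_1,\ldots,w_n$, subject to
$$
w_j^2=\kappa(x_j),\qquad w_iw_j=-w_jw_i\quad(i\ne j).
$$
It is free of rank $2^n$ over $B[x_1,\ldots,x_n]$, and $S_n$ acts on it by
permuting the indices. For a polynomial $\phi(u)$ with coefficients in
$B[x_1,\ldots,x_n]$, put
$$
\vt(\phi)=\sum_{j=1}^n\phi(x_j)w_j,\qquad p(\phi)=\sum_{j=1}^n\phi(x_j).
$$
The elements $p(\phi)$ are central, and
\begin{equation}\label{eq:anti}
\vt(\phi)\vt(\phi')+\vt(\phi')\vt(\phi)=2p(\kappa\phi\phi').
\end{equation}
Define
$$
\cN_n(\kappa,\rho,\alpha)=\cO_n\Big/\sum_\phi\big(\cO_n\vt(g\phi)+\cO_np(\gamma\phi)\big).
$$
It suffices to let $\phi$ run over the powers of $u$. So $\cN_n$ is an
$\cO_n\rtimes S_n$-module, and its formation commutes with base change
in~$B$.

For $B=\C$ and $(\kappa,\rho,\alpha)=(u^m,u^r,u^a)$ we write $\cO_n^m$ and
$\cN_n^m(r,a)$. These are graded by $\deg x_j=1$ and $\deg w_j=m/2$. We
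record this grading by the variable $q$.

\begin{lem}\label{lem:inv}
The invariants $(\cO_n^m)^{S_n}$ form a free module over
$\C[x_1,\ldots,x_n]^{S_n}$, with basis $\vt(u^{i_1})\cdots\vt(u^{i_k})$ for
$0\le i_1<\cdots<i_k<n$.
\end{lem}

\begin{proof}
Filter $\cO_n^m$ by the degree in the $w_j$. The associated graded algebra
is $S^*V\otimes\wedge^*V$, where the statement is Solomon's theorem
\cite{So1}.
\end{proof}

We have $\cO_{S_n}=\cO_n^0$ with $w_j=c_j$. So Lemma~\ref{lem:inv} gives
\begin{equation}\label{eq:A}
\cR_{S_n}=\cN_n^0(1,0),\qquad q=t .
\end{equation}

Let $T\subset B_n$ be the group of sign changes. In an $\HC_{B_n}$-module
$M$, the monomials in the $c_j$ map $M^T$ isomorphically onto the $2^n$
weight spaces of $T$. Hence $M\cong\Cl_n\otimes M^T$, and $M$ is determined
by the $S_n$-module $M^T$. If $\xi_1,\ldots,\xi_n$ are the coordinates on
$V$, then $(\cO_{B_n})^T=\cO^1_n$ with $x_j=\xi_j^2$ and $w_j=\xi_jc_j$.
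Lemma~\ref{lem:inv} now gives
\begin{equation}\label{eq:B}
\cR_{B_n}\cong\Cl_n\otimes\cZ_n,\qquad \cZ_n:=\cN_n^1(0,0),\qquad q=t^2 .
\end{equation}
Note that $\cO_n^1=\C_{-1}[w_1,\ldots,w_n]$. The module $\cZ_n$ is its
quotient by the left ideal generated by the $S_n$-invariants of positive
degree.

\subsection{Flatness}
Define $d_n(r,l)$ by
$$
\sum_{n\ge0}d_n(r,l)\frac{z^n}{n!}=\frac{(\cos z+\sin z)^r}{(\cos z-\sin z)^{r+l}} .
$$
Differentiation gives
\begin{equation}\label{eq:d}
d_n(r,l)=l\,d_{n-1}(r+1,l)+2r\,d_{n-1}(r-1,l+2).
\end{equation}

\begin{thm}\label{thm:flat}
\begin{enumerate}
\item If $B=\C$, then $\dim\cN_n(\kappa,\rho,\alpha)=d_n(r,l)$.
\item For every $B$, we have
$\cN_n(\kappa,\rho,\alpha)\cong B\otimes\cN_n^m(r,a)$ as $BS_n$-modules. The
isomorphism is graded if $B$ is graded and $\kappa,\rho,\alpha$ are
homogeneous with $\deg u=1$.
\end{enumerate}
\end{thm}

\begin{proof}
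We first show that (1) implies (2) for the same $n$. By base change we may
assume that $B$ is the graded polynomial ring on the non-leading
coefficients of $\kappa,\rho,\alpha$. Lift $\cN_n^m(r,a)$ to a graded
$S_n$-stable subspace of $\cN_n$. By the graded Nakayama lemma we get a
surjection $B\otimes\cN_n^m(r,a)\to\cN_n$. By (1) it is bijective on every
closed fiber, so it is bijective.

We prove (1) by induction on $n$. The case $n=0$ is clear. Let $n\ge1$ and
write $x=x_n$.

{\em Step 1: a matrix factorization.} Consider the module
$K=\cN_{n-1}(\kappa,(u-x)\rho,\alpha)$ over the base $\C[x]$, and put
$$
L=\cO_n\otimes_{\cO_{n-1}[x]}K .
$$
By induction $K$ is free over $\C[x]$ of rank $d=d_{n-1}(r+1,l)$. So $L$ is
free of rank $2d$. Since $u-x$ vanishes at $u=x_n$, the module $L$ is the
quotient of $\cO_n$ by the left ideal generated by all $\vt((u-x)g\phi)$ and
$p((u-x)\gamma\phi)$. By \eqref{eq:anti}, right multiplication by $\vt(g)$
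preserves this ideal. Let $\partial$ be the resulting $\cO_n$-linear
endomorphism of $L$, and let $\pi$ be multiplication by $p(\gamma)$. Every
$\phi$ is congruent to $\phi(x)$ modulo $u-x$, and
$\vt(g)^2=p(\rho\gamma)$. Therefore
$$
\partial^2=\rho(x)\pi,\qquad \cN_n(\kappa,\rho,\alpha)=L/(\partial L+\pi L).
$$

{\em Step 2: the determinant of $\pi$.} Let $(\zeta_1,\ldots,\zeta_{n-1})$ be
a joint eigenvalue of $x_1,\ldots,x_{n-1}$ on the fiber of $L$ at $x=\zeta$.
Then $\sum_j(\zeta_j-\zeta)\gamma(\zeta_j)\phi(\zeta_j)=0$ for all
$\phi\in\C[u]$. By interpolation, each $\zeta_j$ equals $\zeta$ or is a root
of $\gamma$. So every eigenvalue of $\pi$ on this fiber is $b\gamma(\zeta)$
for some $b\in\{1,\ldots,n\}$. The rational function
$\det\pi/\gamma(x)^{2d}$ thus takes finitely many values, all nonzero, away
from the roots of $\gamma$. Hence it is a nonzero constant.

{\em Step 3: an index computation.} Consider the operator
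$\epsilon=\partial/\rho(x)$ on $\C(x)\otimes_{\C[x]}L$. We have
$\epsilon^2=\pi/\rho(x)$ and $\deg\gamma-\deg\rho=l$. By Step~2, $\epsilon$
is invertible and $\det\epsilon$ has degree $dl$. Put
$L^-=\rho(x)L+\partial L$. Then $\epsilon L^-=\partial L+\pi L$, so we have
an exact sequence of $\cO_n$-modules
\begin{equation}\label{eq:res}
0\longrightarrow L^-\xrightarrow{\ \epsilon\ }L\longrightarrow
\cN_n(\kappa,\rho,\alpha)\longrightarrow0 .
\end{equation}
The codimension of the image of an injective map between free
$\C[x]$-modules of equal rank is the degree of its determinant. Hence
$$
\dim\cN_n(\kappa,\rho,\alpha)=dl+\dim L/L^- .
$$

{\em Step 4: the quotient $L/L^-$.} This is zero if $r=0$. Otherwise, over
the base $\C[x]/(\rho(x))$ the polynomial $\rho(u)$ is divisible by $u-x$,
and the last summand $g(x)w_n$ of $\vt(g)$ vanishes. So $L/L^-$ is the
quotient of $\cO_n/(\rho(x))$ by the elements $\vt(g\phi)$ and
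$p((u-x)\gamma\phi)$, which involve only the first $n-1$ summands. That is,
\begin{equation}\label{eq:quot}
L/L^-=\cO_n\otimes_{\cO_{n-1}[x]}K',\qquad
K'=\cN_{n-1}\Big(\kappa,\frac{\rho}{u-x},(u-x)\alpha\Big),
\end{equation}
where $K'$ is taken over the base $\C[x]/(\rho(x))$. By part (2) for $n-1$,
we get $\dim L/L^-=2r\,d_{n-1}(r-1,l+2)$. Now (1) follows from \eqref{eq:d}.
\end{proof}

\subsection{Hilbert series and projective dimension}

\begin{cor}\label{cor:hilb}
The Hilbert series of $\cN_n^m(r,a)$ is
$$
\Big(\frac{1+q^{m/2}}{1-q}\Big)^n\Lambda_{q^r,\,q^{l/2}}\big((y_1+y_2)^n\big).
$$
\end{cor}

\begin{proof}
Here all modules in the preceding proof are graded, and $\epsilon$ has
degree $l/2$. By \eqref{eq:res},
$$
\Hilb\cN_n^m(r,a)=(1-q^{l/2})\Hilb L+q^{l/2}\Hilb L/L^- .
$$
By Theorem~\ref{thm:flat}(2) and \eqref{eq:quot},
\begin{align*}
\Hilb L&=\frac{1+q^{m/2}}{1-q}\,\Hilb\cN^m_{n-1}(r+1,a),\\
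\Hilb L/L^-&=\frac{1+q^{m/2}}{1-q}\,(1-q^r)\Hilb\cN^m_{n-1}(r-1,a+1).
\end{align*}
This is the recursion \eqref{eq:e1}, and $\Lambda_{R,\tau}(1)=1$.
\end{proof}

\begin{cor}\label{cor:pd}
For $m\ge1$, the $\cO_n^m$-module $\cN_n^m(r,a)$ has projective dimension at
most $n$.
\end{cor}

\begin{proof}
The algebra $\cO^m_n$ is connected graded and noetherian, so minimal free
resolutions exist. We use induction on $n$ and keep the notation of the
proof of Theorem~\ref{thm:flat}. The element $x$ is regular on $K$, and
$K/xK=\cN^m_{n-1}(r+1,a)$. So $\pd K\le n-1$ over $\cO_{n-1}[x]$. The powers
of $x$ filter $K'$ with quotients $\cN_{n-1}^m(r-1,a+1)$, so $\pd K'\le n$
over $\cO_{n-1}[x]$. Since $\cO_n$ is free over $\cO_{n-1}[x]$, we get
$\pd L\le n-1$ and $\pd L/L^-\le n$ over $\cO_n$. Hence $\pd L^-\le n-1$,
and \eqref{eq:res} finishes the proof.
\end{proof}

\section{The graded multiplicities}\label{sec:graded}

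The sequence \eqref{eq:res} is only $S_{n-1}$-equivariant, so it does not
give the characters. In this section we derive three more relations, which
do determine them.

\subsection{Three relations among the characters}
Let $\chi_n^m(r,a)$ and $\omega_n^m$ be the graded $S_n$-characters of
$\cN_n^m(r,a)$ and $\cO_n^m$. On a permutation of cycle type $\mu$,
\begin{equation}\label{eq:omega}
\omega_n^m=\prod_i\frac{1-(-q^{m/2})^{\mu_i}}{1-q^{\mu_i}} .
\end{equation}
This never vanishes when $m\ge1$.

\begin{lem}\label{lem:change}
If $l=m+2a\ge1$, then
$\chi_n^m(r,a)=\omega_n^m\cdot\chi_n^l(r,0)/\omega_n^l$.
\end{lem}

\begin{proof}
The assignment $x_j\mapsto x_j$, $w_j\mapsto x_j^aw_j$ defines a graded
$S_n$-equivariant homomorphism $\cO_n^l\to\cO_n^m$. By the definitions,
$$
\cN_n^m(r,a)=\cO_n^m\otimes_{\cO_n^l}\cN_n^l(r,0).
$$
Let $\cO_n^l\otimes M_\bullet$ be an $S_n$-equivariant minimal free
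resolution of $\cN_n^l(r,0)$. By Corollary~\ref{cor:pd} it has length at
most $n$. So $\cO_n^m\otimes M_\bullet$ is a complex of finitely generated
free $\C[x_1,\ldots,x_n]$-modules of length at most $n$. Its homology has
finite length, because the central elements $x_j$ act nilpotently on
$\cN_n^l(r,0)$. A complex with these properties is exact in positive
degrees, by the acyclicity lemma \cite[Lemme~1.8]{PS}. It therefore resolves
$\cN_n^m(r,a)$. Taking characters of the two resolutions proves the lemma.
\end{proof}

\begin{lem}\label{lem:four}
With $e=r+1+l/2$, we have
$$
(1+q^e)\,\chi_n^m(r,a+1)=\chi_n^m(r+2,a)+q^{e+n}\chi_n^m(r,a).
$$
\end{lem}

\begin{proof}
Let $(\kappa,\rho,\alpha)=(u^m,u^r,u^a)$. Over the base $\C[y]$, with
$\deg y=1$, consider
$$
N_0=\cN_n(\kappa,\rho,\alpha),\quad
N_1=\cN_n(\kappa,\rho,(u-y)\alpha),\quad
N_2=\cN_n(\kappa,(u-y)^2\rho,\alpha).
$$
Write $N_i=\cO_n/I_i$. The pairs of polynomials that define $I_0,I_1,I_2$
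are
$$
(g,\gamma),\qquad\big((u-y)g,(u-y)^2\gamma\big),\qquad
\big((u-y)^2g,(u-y)^2\gamma\big).
$$
By \eqref{eq:anti}, right multiplication by $\vt((u-y)g)$ is an endomorphism
of $N_2$ of degree $e$. Its square is zero and its cokernel is $N_1$. So it
induces a map $\partial:N_1\to N_2$ with cokernel $N_1$.

Let $\Pi=\prod_j(y-x_j)$. Dividing $\prod_j(u-x_j)$ by $u-y$, we find a
polynomial $\eta(u)$ with $\Pi=(x_j-y)\eta(x_j)$ for all $j$. Thus
$\Pi\vt(\phi)=\vt((u-y)\eta\phi)$, and so
$$
\Pi\vt(g\phi)\in I_1,\qquad \Pi\vt((u-y)g)\in I_2 .
$$
The first inclusion and \eqref{eq:anti} give
$\Pi\,p(\rho\gamma\phi)\in I_1$. Since $\rho(y)^2$ lies in the ideal
generated by $\rho(u)$ and $(u-y)^2$, we get
$\rho(y)^2\Pi\,p(\gamma\phi)\in I_1$. But $N_1$ is free over $\C[y]$ by
Theorem~\ref{thm:flat}, so $\Pi\,p(\gamma\phi)\in I_1$. We have obtained an
$S_n$-equivariant complex
$$
0\longrightarrow N_0\xrightarrow{\ \Pi\ }N_1\xrightarrow{\ \partial\ }N_2
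\longrightarrow N_1\longrightarrow0 .
$$
The first map is injective. Indeed, its composite with the projection
$N_1\to N_0$ is multiplication by $\pm$ a monic polynomial in $y$ on
$N_0=\cN_n^m(r,a)[y]$. So the complex is exact except possibly at the source
of $\partial$. By Corollary~\ref{cor:hilb} and \eqref{eq:four}, the
alternating sum of its Hilbert series is zero. Hence it is exact, and the
lemma follows from Theorem~\ref{thm:flat}(2).
\end{proof}

For a class function $\chi$ on $S_n$, let $h_k^\perp\chi$ be the class
function on $S_{n-k}$ obtained by averaging over the subgroup $S_k$ that
permutes the last $k$ letters. On characters, $h_k^\perp$ takes
$S_k$-invariants.

\begin{lem}\label{lem:skew}
For $m\ge1$ and $0\le k\le n$,
$$
h_k^\perp\chi_n^m(0,0)=\frac{(q^m;q)_k}{(q;q)_k}\,\chi_{n-k}^m(k,0).
$$
\end{lem}

\begin{proof}
Let $\Gamma=\C[x_{n-k+1},\ldots,x_n]^{S_k}$,
$P=\prod_{j>n-k}(u-x_j)\in\Gamma[u]$ and $\cO'=\cO^m_{n-k}\otimes\Gamma$. By
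Lemma~\ref{lem:inv}, the algebra $(\cO_n^m)^{S_k}$ is a free left
$\cO'$-module on the ordered products of the elements
$\sum_{j>n-k}x_j^iw_j$, $0\le i<k$. These differ from $\vt(u^i)$ by elements
of $\cO'$. By triangularity, the ordered products $\vt_I$ of the $\vt(u^i)$,
for $I\subseteq\{0,\ldots,k-1\}$, also form a basis.

The $S_k$-invariant part of the ideal defining $\cN_n^m(0,0)$ is the left
ideal of $(\cO_n^m)^{S_k}$ generated by the $\vt(u^i)$ with $i<k$, together
with
$$
\vt(P\phi),\quad p(u^m\phi)\qquad(\phi\in\Gamma[u]).
$$
The displayed elements lie in $\cO'$. Let $\mathcal J$ be the left ideal of
$\cO'$ that they generate. By \eqref{eq:anti}, all the generators
supercommute modulo the central elements $p(u^m\phi)$. So the invariant part
of the ideal is $\mathcal J\oplus\bigoplus_{I\ne\emptyset}\cO'\vt_I$. It
follows that
$$
\cN_n^m(0,0)^{S_k}\cong\cO'/\mathcal J=K\big/\big(p(u^m),\ldots,p(u^{m+k-1})\big)K,
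$$
where $K=\cN_{n-k}(u^m,P,1)$ over the base $\Gamma$.

By Theorem~\ref{thm:flat}, $K\cong\Gamma\otimes\cN_{n-k}^m(k,0)$. Thus $K$ is
a Cohen--Macaulay module of dimension $k$ over
$\C[x_1,\ldots,x_{n-k}]\otimes\Gamma$, with graded character
$\chi^m_{n-k}(k,0)/(q;q)_k$. The quotient above is finite dimensional. So
the $k$ invariant elements $p(u^m),\ldots,p(u^{m+k-1})$ form a regular
sequence on $K$, and the formula follows.
\end{proof}

\subsection{The character formula}

\begin{thm}\label{thm:char}
For all $n,m,r,a\ge0$, the value of $\chi_n^m(r,a)$ on a permutation of
cycle type $\mu$ is
\begin{equation}\label{eq:char}
\omega_n^m\cdot\Lambda_{q^r,\,q^{a+m/2}}\Big(\prod_i(y_1^{\mu_i}+y_2^{\mu_i})\Big).
\end{equation}
\end{thm}

\begin{proof}
Denote \eqref{eq:char} by $\widetilde\chi_n^m(r,a)$. These class functions
satisfy the three relations above. For Lemma~\ref{lem:change} this is clear,
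and for Lemma~\ref{lem:four} it is \eqref{eq:four}. For
Lemma~\ref{lem:skew}, note that by \eqref{eq:U} and \eqref{eq:omega},
averaging over $S_k$ inserts the factor $U_k$ with $\tau=q^{m/2}$; then
apply Lemma~\ref{lem:U}. So the differences
$\Delta_n^m(r,a)=\chi_n^m(r,a)-\widetilde\chi_n^m(r,a)$ satisfy the three
relations too. They vanish at the identity by Corollary~\ref{cor:hilb}.

We first prove, by induction on $n$, that $\Delta_n^m(r,a)=0$ whenever
$m+2a\ge1$. The case $n=0$ is clear. By Lemma~\ref{lem:change}, for given
$n$ and $r$ it is enough to treat $a=0$ and $m\ge1$.

Let $N$ be $n$ or $n+1$. By Lemma~\ref{lem:skew} and the induction
hypothesis, $h_k^\perp\Delta_N^m(0,0)=0$ for all $k\ge2$. So
$\Delta_N^m(0,0)$ is orthogonal to $\ind_{S_\nu}^{S_N}{\bf 1}$ for every
partition $\nu\ne(1^N)$, and is therefore a multiple of the sign character.
It vanishes at the identity, so it is zero. The case $N=n$ settles $r=0$.
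The case $N=n+1$, together with Lemma~\ref{lem:skew} for $k=1$, settles
$r=1$. Lemma~\ref{lem:four} then passes from $r$ to $r+2$. This completes
the induction.

It remains to treat $m=a=0$. Fix $n$ and $\mu$, and let $D_r$ be the value
of $\Delta_n^0(r,0)$ at $\mu$, multiplied by $\prod_i(1-q^{\mu_i})$. This is
a polynomial in $q$. By \eqref{eq:Lambda} and Corollary~\ref{cor:hilb}, its
degree is at most $nr+c$, with $c$ independent of $r$. Since
$\Delta_n^0(r,1)=0$, Lemma~\ref{lem:four} gives $D_{r+2}=-q^{n+r+1}D_r$. If
some $D_r$ were nonzero, the degree of $D_{r+2j}$ would grow quadratically
in $j$. Hence $D_r=0$.
\end{proof}

\subsection{Proof of Theorems B and C}
Let $\ch$ denote the Frobenius characteristic of an $S_n$-module, a
symmetric function in $z=(z_1,z_2,\ldots)$. On $\HC_{S_n}$-modules it is the
usual characteristic map (see \cite[\S3.4]{WW}):
\begin{equation}\label{eq:ch}
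\ch\big(\Cl_n\otimes\ind_{S_\nu}^{S_n}{\bf 1}\big)=\prod_iQ_{(\nu_i)},\qquad
\ch D^\la=2^{-\frac{\ell(\la)-\delta(\la)}2}Q_\la .
\end{equation}
By the Frobenius character formula in two variables,
\begin{equation}\label{eq:frob}
\prod_j(y_1^{\mu_j}+y_2^{\mu_j})=\sum_{0\le i\le n/2}
[s^i]\Big((1-s)\prod_j(1+s^{\mu_j})\Big)\,s_{(n-i,i)}(y_1,y_2).
\end{equation}

\begin{proof}[Proof of Theorem~B]
Combine \eqref{eq:A}, Theorem~\ref{thm:char}, \eqref{eq:frob} and
Lemma~\ref{lem:special}. The graded character of $\cR_{S_n}$ at $\mu$ is
$$
\sum_it^{i(n+1-i)}\theta_{n-2i}(t)\,
[s^i]\Big((1-s)\prod_j\big(1-(-1)^{\mu_j}\big)\frac{1+s^{\mu_j}}{1-t^{\mu_j}}\Big).
$$
The product over $j$ is a class function. Its Frobenius characteristic is
the part of degree $n$ in $z$ of
$$
\prod_{i,k}\frac{1+v_iz_k}{1-v_iz_k}=\sum_{\la\text{ strict}}2^{-\ell(\la)}Q_\la(v)Q_\la(z),
\qquad v=(t^\bullet;st^\bullet),
$$
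by the Cauchy identity \cite[III, \S8]{Mac}. Now use \eqref{eq:ch}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
In the same way, the graded character of $\cZ_n$ at $\mu$ is
$$
\sum_it^{2i(n+1-i)}\psi_{n-2i}(t)\,
[s^i]\Big((1-s)\prod_j\frac{1+s^{\mu_j}}{1+(-t)^{\mu_j}}\Big).
$$
The inner product of the product over $j$ with the character of $S^\la$ is
$H_\la(s,t)$. Now use \eqref{eq:B}.
\end{proof}

\begin{example}
For $n=3,4,5$ the graded characteristics of $\cR_{S_n}$ are
\begin{gather*}
Q_{(3)}+tQ_{(2,1)},\qquad Q_{(4)}+(t+t^2)Q_{(3,1)},\\
Q_{(5)}+(t+t^2+t^3)Q_{(4,1)}+(t^2+t^3+t^4)Q_{(3,2)} .
\end{gather*}
Their dimensions, divided by $2^n$, are the Euler numbers $2$, $5$ and $16$.
\end{example}

\begin{rem}
The Hilbert series of $\cR_{S_n}$ is
$$
\frac{2^n}{(1-t)^n}\sum_{0\le i\le n/2}\bigg(\binom ni-\binom n{i-1}\bigg)
t^{i(n+1-i)}\theta_{n-2i}(t).
$$
Up to the factor $2^n$ and a reversal of coefficients, this is the formula
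of Josuat-Verg\`es \cite{JV} for the $q$-tangent and $q$-secant numbers.
\end{rem}

\begin{cor}\label{cor:skew}
A minimal homogeneous generating set of $\C_{-1}[w_1,\ldots,w_n]$, as a
right module over its $S_n$-invariants, has $E_n^B$ elements. The largest of
their degrees is $\lfloor n^2/2\rfloor$.
\end{cor}

\begin{proof}
Such a set lifts a basis of $\cZ_n$, and $\dim\cZ_n=d_n(0,1)=E^B_n$. The
Hilbert series of $\cZ_n$ is
$$
\frac1{(1-t)^n}\sum_{0\le i\le n/2}\bigg(\binom ni-\binom n{i-1}\bigg)
t^{2i(n+1-i)}\psi_{n-2i}(t).
$$
The $i$th summand has degree $\binom{n+1}2+i$. So the top degree is
$\binom n2+\lfloor n/2\rfloor=\lfloor n^2/2\rfloor$.
\end{proof}

\section{The ungraded structure}\label{sec:ungraded}

The formulas above have apparent poles at $t=1$. We obtain the ungraded
characters from flatness instead.

\subsection{Two generating functions}
Forget the gradings, and define
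$$
\mathsf R=\sum_{n\ge0}\ch\cR_{S_n},\qquad \mathsf Z=\sum_{n\ge0}\ch\cZ_n .
$$
With $e_k$ the elementary symmetric functions, put
$$
\mathsf c=\sum_{k\ge0}(-1)^ke_{2k},\qquad \mathsf s=\sum_{k\ge0}(-1)^ke_{2k+1}.
$$

\begin{lem}\label{lem:factor}
For $k\ge0$, we have $\sum_n\ch\cN_n^1(k,0)=\mathsf Z\,\mathsf R^k$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:flat}(2), we may replace $\cN_n^1(k,0)$ by
$\cN_n(u,\rho,1)$, where $\rho$ has distinct nonzero roots
$\zeta_1,\ldots,\zeta_k$. Put $\zeta_0=0$. As in Step~2 of the proof of that
theorem, every eigenvalue of every $x_j$ is one of the $\zeta_i$. So the
module is the direct sum of generalized eigenspaces indexed by the ordered
partitions $(X_0,\ldots,X_k)$ of $\{1,\ldots,n\}$, with empty blocks allowed.
Here $x_j-\zeta_i$ is nilpotent for $j\in X_i$. The group $S_n$ permutes
these summands.

By the Chinese remainder theorem, the defining relations on one summand
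split into separate relations for the blocks. So the summand is a tensor
product over the blocks. For $X_0$, the polynomial $\rho$ is a unit at $0$,
and the factor is $\cZ_{|X_0|}$. For $i\ge1$, both $u$ and $\rho/(u-\zeta_i)$
are units at $\zeta_i$. The change of generators to $x_j-\zeta_i$ and
$w_j/\sqrt{x_j}$ then identifies the factor with $\cN^0_{|X_i|}(1,0)$. The
lemma follows from \eqref{eq:A}.
\end{proof}

\begin{prop}\label{prop:gen}
We have
$$
\mathsf Z=\frac1{\mathsf c-\mathsf s},\qquad
\mathsf R=\frac{\mathsf c+\mathsf s}{\mathsf c-\mathsf s}.
$$
\end{prop}

\begin{proof}
Lemma~\ref{lem:skew} with $m=1$ and Lemma~\ref{lem:factor} give
$h_k^\perp\mathsf Z=\mathsf Z\,\mathsf R^k$. Adjoining a variable $z_0$, we
obtain $\mathsf Z(z_0,z)=\sum_kz_0^k\,\mathsf Z(z)\mathsf R(z)^k$, that is,
\begin{equation}\label{eq:affine}
\frac1{\mathsf Z(z_0,z)}=\frac{1-z_0\mathsf R(z)}{\mathsf Z(z)} .
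\end{equation}
So the symmetric function $1/\mathsf Z$ has degree at most one in each
variable, and $1/\mathsf Z=\sum_kb_ke_k$ for some constants $b_k$. The
specialization $e_k\mapsto v^k/k!$ sends $\mathsf Z$ to
$\sum_nd_n(0,1)v^n/n!$. Hence $\sum_kb_kv^k/k!=\cos v-\sin v$, and
$1/\mathsf Z=\mathsf c-\mathsf s$. The coefficient of $z_0$ in
\eqref{eq:affine} now gives
$\mathsf R/\mathsf Z=-\sum_kb_{k+1}e_k=\mathsf c+\mathsf s$.
\end{proof}

\subsection{Proof of Theorem A}

\begin{proof}
Let $E(v)=\sum_ke_kv^k$. Then $\sum_kh_kv^k=1/E(-v)$ and
$\sum_kQ_{(k)}v^k=E(v)/E(-v)$. At $v=\sqrt{-1}$ we have
$E(\pm v)=\mathsf c\pm v\mathsf s$. Therefore
\begin{gather*}
\sum_k(-1)^kQ_{(2k)}=\frac{\mathsf c^2-\mathsf s^2}{\mathsf c^2+\mathsf s^2},\qquad
\sum_k(-1)^kQ_{(2k+1)}=\frac{2\mathsf c\mathsf s}{\mathsf c^2+\mathsf s^2},\\
\sum_b(-1)^{\lfloor b/2\rfloor}h_b=\frac{\mathsf c+\mathsf s}{\mathsf c^2+\mathsf s^2}.
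\end{gather*}

Let $W=S_n$. The subgroups in \eqref{eq:descent} are the $S_\nu$, where
$\nu$ is a composition of $n$ whose parts are even, except possibly the last
one. The sign is a product over the parts, in which a part $b$ contributes
$(-1)^{\lfloor(b-1)/2\rfloor}$. By \eqref{eq:ch},
$$
1+\sum_{n\ge1}\ch(\Cl_n\otimes Y_{S_n})
=\frac{1+\sum_k(-1)^kQ_{(2k+1)}}{\sum_k(-1)^kQ_{(2k)}}
=\frac{\mathsf c+\mathsf s}{\mathsf c-\mathsf s}.
$$
This equals $\mathsf R$ by Proposition~\ref{prop:gen}. The algebra
$\HC_{S_n}$ is semisimple and the $Q_\la$ are linearly independent, so
$\cR_{S_n}\cong\Cl_n\otimes Y_{S_n}$.

Let $W=B_n$. The subgroups in \eqref{eq:descent} are the $B_b\times S_\nu$,
where $b\ge0$ and $\nu$ is a composition of $n-b$ with even parts. The sign
is $(-1)^{\lfloor b/2\rfloor}\prod_i(-1)^{\nu_i/2-1}$. The $T$-invariants of
$\Cl_n\otimes\ind_{B_b\times S_\nu}^{B_n}{\bf 1}$ form the module
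$\ind_{S_b\times S_\nu}^{S_n}({\bf 1}\otimes\Cl_{n-b})$, whose characteristic
is $h_b\prod_iQ_{(\nu_i)}$. Hence
$$
\sum_{n\ge0}\ch\,(\Cl_n\otimes Y_{B_n})^T
=\frac{\sum_b(-1)^{\lfloor b/2\rfloor}h_b}{\sum_k(-1)^kQ_{(2k)}}
=\frac1{\mathsf c-\mathsf s}=\mathsf Z .
$$
By \eqref{eq:B}, we conclude that $\cR_{B_n}\cong\Cl_n\otimes Y_{B_n}$.
\end{proof}

\begin{rem}\label{rem:D4}
Let $W$ be of type $D_4$, and let $J$ consist of the central node. Then
$\dim Y_W=192/8-1=23$. By Solomon's theorem, the left ideal $\cO_W\cA_+$ is
generated by the basic invariants $f_i$ and by their gradients $\vt_i$,
viewed as elements of $\cO_W$ of degrees $1,3,3,5$. The $f_i$ are redundant,
because $\vt_1\vt_i+\vt_i\vt_1$ is a nonzero multiple of $f_i$. Since
$\vt_1^2$ is not a zero divisor, $\cO_W/\cO_W\vt_1$ has Hilbert series
$16/(1-t)^3$. The two cubic generators remove at most $16\cdot2$ dimensions
in degree $3$ and at most $16\cdot8$ in degree $4$. Hence
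$$
\dim\cR_W\ge16\,(1+3+6+8+7)=16\cdot25>\dim(\Cl_4\otimes Y_W).
$$
It remains open to describe $\cR_W$ in type $D$ and in the exceptional
types. It would also be good to have formulas without signs for the
multiplicities in Theorems B and C.
\end{rem}

\end{document}
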